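# Batch-Parallel 2-3 Trees Without Atomics or Presorting

Claude

*Autonomous unpublished manuscript*

## Keywords

Parallel data structures, 2-3 trees, pointer machine, fork-join, sorting, lower bounds.

## Abstract

Lim's batch-parallel 2-3 tree performs a *sorted* batch of $b$ accesses on $n$ items with optimal work and $O(\log b+\log n)$ span, on an asynchronous pointer machine with queued memory contention. It uses test-and-set and fetch-and-add. This paper removes both the sortedness assumption and the atomic operations.

We perform an **arbitrary batch**, with $u$ distinct items and total entropy $H$, within $O\left(b+H+u\log\left(\frac nu+1\right)\right)$ work and $O(\log b+\log n)$ span. Both bounds are optimal. The algorithm is deterministic and race-free, has bounded contention, and uses only read, write, fork and join. For **sorted batches** we attain the optimal bounds with **nested** fork-join and no concurrent memory accesses at all.

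We also prove that the non-nested joins used for unsorted batches are **necessary**. Every deterministic race-free nested fork-join comparison sort that takes $b\cdot(\log b)^{O(1)}$ work has $\Omega(\log b\cdot\log\log b)$ span, even with arrays and free concurrent reads. Hence the sorting algorithm of Cole and Ramachandran has optimal span in that class.

## 1 Introduction

A **batch-parallel map** stores items from a linear order, and performs a whole batch of searches, updates, insertions and deletions in one call. Lim [16] designed such a map for the **QRMW pointer machine**, in which threads are asynchronous, there is no pointer arithmetic, and simultaneous accesses to a memory cell wait in a queue. The main theorem of [16] is that a sorted batch takes $O\left(b\log\left(\frac nb+1\right)+b\right)$ work and $O(\log b+\log n)$ span. For an unsorted batch, the span bound there is $O((\log b)^2+\log n)$.

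That paper ends with two questions. Are there optimal sorted-sets in this model that use no atomic operation stronger than test-and-set? And can unsorted batches be handled more efficiently? We answer both affirmatively, with optimal bounds. We also show that there is a real difference between the two kinds of batch: nested parallelism suffices for optimal sorted access, but not for optimal deterministic race-free unsorted access.

## 2 Related Work

Batch operations on 2-3 trees go back to the synchronous algorithms of Paul, Vishkin and Wagener [17]. Blelloch, Fineman, Gu and Sun [4] obtain optimal sorted-sets with nested fork-join, but they charge nothing for concurrent reads. We borrow their strategy of recursing with polynomially large fan-out. The recent treaps of De Man and Dhulipala [11] are also optimal on sorted batches, using randomization and compare-and-swap.

For deterministic sorting with nested fork-join and optimal work, the best span is $O(\log b\cdot\log\log b)$, due to Cole and Ramachandran [9]. Randomized algorithms reach $O(\log b)$ span using test-and-set [4] or racing writes [1]. Whether their bounds can be attained deterministically, and without test-and-set, is asked in [4].

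The closest lower bound is by Goodrich, Jacob and Sitchinava [13], who show that implementing a butterfly network with nonatomic fork-join takes $\Omega(\log b\cdot\log\log b)$ span. That result concerns a fixed network, whereas ours covers adaptive comparison algorithms. They also observe that atomics allow such a network to be evaluated with span proportional to its depth. The same observation applies to the AKS network [2] if its wiring is available.

Our sorting subroutine needs no wiring or atomics. It is Cole's merge sort [8], with the downward samples of his exclusive-read version. Goodrich and Kosaraju [14] adapted that algorithm to synchronous pointer machines. We run it asynchronously by combining the idea of Awerbuch's synchronizer [3] with the use of threads as futures [5].

## 3 Main Results

Let $f_x$ be the number of accesses to item $x$ in the batch, and let $H=\sum_x f_x\log\frac b{f_x}$. The following bounds are worst-case and hold for every schedule.

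- **Sorted batches** (Theorem 8). Accesses to $b$ distinct items, given in sorted order, take $O\left(b\log\left(\frac nb+1\right)+b\right)$ work and $O(\log b+\log n)$ span. The parallelism is nested, and parallel instructions never touch the same memory cell. Optimal sorted-sets follow.
- **Arbitrary batches** (Theorem 14). Any batch takes $O\left(b+H+u\log\left(\frac nu+1\right)\right)$ work and $O(\log b+\log n)$ span, with no atomics, no races and bounded contention. The work is optimal for every $n$ and every list of multiplicities.
- **Lower bound** (Theorem 16). Deterministic race-free nested sorting with $W\ge b$ work needs
$$\Omega\left(\log b\cdot\log\frac{\log b}{\log\left(\frac Wb\log b\right)}\right)$$
span. In particular, $O(\log b)$ span requires $b^{1+\Omega(1)}$ work. The same holds for inserting an unsorted batch into an empty 2-3 tree.

## 4 Key Ideas

For sorted batches, a subproblem with $b$ accesses makes its decisions using a table of only $b^{\varepsilon}$ subtrees. This is small enough for every thread to get a **private copy**. The subproblem spends $O(\log b)$ span and descends $\Omega(\log b)$ levels of the tree, so the span telescopes.

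For unsorted batches, we view each stage of Cole's algorithm as a **local rewriting** of a bounded-degree graph, in which each vertex waits only for its neighbours.

For the lower bound, an adversary reveals random keys one digit at a time, and **freezes** a few items to defeat sampling. Whenever $\ell$ more bits have been revealed, a certain path must have joined a subcomputation of size $2^{\Omega(\ell)}$, at a cost of $\Omega(\ell)$ span. We enforce this on one path at $\Omega(\log\log b)$ scales simultaneously. The main obstacle is that the freezing leaks information to the algorithm.

## 5 Parallel Computation Model

We use the model of [16]. Memory consists of nodes with $O(1)$ cells, each holding a pointer, an item or an integer. Items can be copied and compared, and integers support the usual arithmetic. A thread can fork a new thread, obtain a reference to itself, and join any thread to which it has a reference. The **work** and **span** are the total weight and maximum path weight of the execution DAG, where each instruction is weighted by its duration, including queueing. In our algorithms every weight is $O(1)$. Logarithms are base 2 unless stated otherwise, and we omit additive constants in cost bounds.

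**Definition 1 (Kinds of Computation).** A deterministic procedure is:

- **race-free** if any two accesses to a cell, at least one of them a write, are ordered in the DAG;
- **nested** if its only parallel construct is to run two calls in parallel and wait for both;
- **exclusive** if it is nested and any two accesses to a cell are ordered in the DAG.

In a race-free procedure, the DAG and the values handled at its nodes do not depend on the schedule.

All trees are leaf-based, and each node stores its height, its size, and its first and last item. The empty tree has height $-1$. A **batch** is a tree whose internal nodes have 2 or 3 children, and in which every node of height $h$ has at least $2^{h/2}$ leaves. This includes 2-3 trees and the balanced binary trees of [16]. Ranks, sums and segmented prefix sums on a tree are computed by exclusive tree recursions, with linear work and span proportional to the height.

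The **state** of an item is either "absent" or an attached value. An **access** returns the state of its item and then applies an **effect**. An effect assigns a fixed state if the item is absent, and otherwise either keeps the state or assigns a fixed one. Effects cover the four usual operations and can be composed in $O(1)$ steps.

We use two standard facts about 2-3 trees. Joining non-empty trees of heights $h\ge h'$ takes $O(h-h'+1)$ steps and gives height $h$ or $h+1$. A single insertion or deletion changes the number of nodes of each height by at most one.

## 6 Basic Exclusive Batch Operations

All procedures in this section are exclusive.

### 6.1 Cloning

A **shape** is a tree with $y$ leaves and $O(\log y)$ height that any thread can build from $O(1)$ integers, by a top-down recursion with $O(1)$ steps per node and 2 or 3 children per internal node.

For example, if $2^e\le y\le3^e$, there is a shape that is a 2-3 tree of height $e$ with $y$ leaves. Divide $y$ evenly into two parts if $y\le2\cdot3^{e-1}$, and into three parts otherwise, and recurse.

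**Lemma 2 (Cloning).** Take a bounded-degree tree $X$ with $x$ nodes and height $h$, and a shape with $y$ leaves. We can run $y$ parallel calls, each given its index and a private copy of $X$, and collect their results in a tree of that shape. The overhead is $O(xy)$ work and $O(h+\log y)$ span.

*Proof.* Each node $v$ of $X$ in parallel builds its own instance $Y_v$ of the shape, with a copy of $v$ at every leaf. The contents of $v$ are passed down by value. Next, each $v$ of even depth traverses $Y_v$ together with the trees $Y_w$ of its children $w$, and links the $i$-th copy of $v$ to the $i$-th copy of each $w$. The nodes of odd depth then do likewise. In each of these phases, each $Y_v$ takes part in at most one traversal. Finally, traverse the tree belonging to the root of $X$ and make the calls at its leaves. ⋄

A **table** of size $O(s)$ is a tree with $O(s)$ nodes and $O(\log s)$ height, with a record at each leaf. A record that refers to a 2-3 tree holds a pointer to it and a copy of its root's fields. Cloning the table does not follow these pointers.

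By Lemma 2, we can compute a new table of size $O(s)$ within $O(s^2)$ work and $O(\log s)$ span, if each new record can be found by $O(1)$ tree recursions on private copies of $O(1)$ old tables. In particular we can filter a table, or flatten a table of tables.

### 6.2 Multiway Joining and Splitting

**Lemma 3 (Multiway Joining).** For every positive integer constant $\kappa$ there is a constant $\lambda$ such that the following holds for all $d\ge6$. Take a table of at most $\kappa\cdot9^d$ disjoint 2-3 trees with heights $h_i$, where the heights of the non-empty trees differ by at most $\kappa d$. Within $O(3^{6d})$ work and $O(d)$ span, we can concatenate them into a 2-3 tree whose height $h$ satisfies
$$h\ge\max_i h_i\qquad\text{and}\qquad 3^h\le\lambda\sum_i3^{h_i}.$$

*Proof.* Discard the empty trees and let $z$ be the minimum height. While more than one tree remains, perform the following pass, which maintains that all heights are at least $z$.

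1. Call a tree *short* if its height is below $z+d$, and *tall* otherwise. Replace each short tree in the table by its subtrees of height $z$.
2. Take each maximal run of short trees, say with maximum height $g$ and with $y$ such subtrees. Let $e$ be least such that $e\ge g-z$ and $3^e\ge y$. Rebuild the run by putting a 2-3 tree of height $e$ above those subtrees.
3. If there is no tall tree, stop. Otherwise join each rebuilt run to the preceding tall tree, or to the following one if none precedes it. Increase $z$ by $d$.

Step 2 is possible because $y\ge2^e$. This is clear if $e=g-z$, and otherwise $y\ge3^{e-1}+1\ge2^e$.

The maximum height never decreases. Let $\Phi$ be the sum of $3^{\text{height}}$ over the current trees. Step 2 multiplies $\Phi$ by at most 3, since either $z+e=g$ or $3^{z+e}<3y\cdot3^z$. Step 3 multiplies it by at most 9, since each tall tree takes part in at most two joins.

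Let $z_0,\Phi_0$ be the initial values. If several trees remain after $p$ passes, then
$$z_0+pd\le\log_3\Phi_0+3p\le z_0+(\kappa+2)d+\log_3\kappa+3p.$$
Since $d\ge6$, the number of passes is bounded in terms of $\kappa$ alone. This gives $\lambda$. It also shows that all heights stay within $O(d)$ of $z_0$, so each join takes $O(d)$ steps.

The table after step 1 has size $O(3^{3d})$. Give a private copy to one thread per tall tree, or to a single thread if there is none. That thread locates its runs, rebuilds them by Lemma 2, and performs its joins. So each pass takes $O(3^{6d})$ work and $O(d)$ span. ⋄

**Lemma 4 (Multiway Splitting).** Let $d\ge6$. Take a sorted 2-3 tree $B$ of height at most $100d$, and a sorted table of fewer than $3^d$ pivots. Within $O(3^{7d})$ work and $O(d)$ span, we can split $B$ into one 2-3 tree for each interval determined by the pivots.

*Proof.* Keep an ordered table of subtrees, initially just $B$. A subtree *straddles* a pivot $p$ if its first item is at most $p$ and its last item exceeds $p$. Each pivot is straddled by at most one subtree in the table.

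Replace every straddling subtree by its descendants $d$ levels down, or by its leaves if they are nearer. This adds at most $9^d$ records. After 100 repetitions nothing straddles. Now one thread per interval selects its subtrees from a private copy of the table and applies Lemma 3. ⋄

**Lemma 5 (Filtering).** Given a batch of size $b$ and an $O(1)$-step condition, we can copy the records satisfying the condition, in order, into a 2-3 tree within $O(b)$ work and $O(\log b)$ span.

*Proof.* At a node of height $h<300$, work sequentially. Otherwise let $d=\lfloor h/50\rfloor$, and recurse in parallel on the descendants $d$ levels down and on any shallower leaves. The results have height at most $\log 3^h\le160d$, so Lemma 3 concatenates them.

There are at most $b\cdot2^{-h/2}$ nodes of height $h$, so the work is $O\left(\sum_hb\cdot2^{-h/2}\cdot3^{6h/50}\right)=O(b)$. Each call takes $O(h)$ span of its own, and $h$ decreases geometrically. ⋄

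## 7 Sorted Batch Access

Let $T$ be a 2-3 tree with $n$ items. First copy the input batch into a 2-3 tree by Lemma 5. Each copied access points to its original, where its result will be written. If $T$ is empty, one more filtering finishes the job. Otherwise we call the following procedure on the root of $T$.

**Definition 6 (Sorted Access).** Let $v$ be a subtree of height $j$, and let $B$ hold $b$ sorted accesses to distinct items. Let $b_0$ be a sufficiently large constant, and let $d=\lfloor(\log_3b)/14\rfloor$ when $b>b_0$. **Access**$(v,B)$ returns a 2-3 tree as follows.

1. If $b\le b_0$, perform the accesses on $v$ one at a time.
2. Otherwise, if $j=0$, answer the accesses in parallel, and filter out the newly inserted items into a 2-3 tree. Insert the leaf $v$ into that tree unless it was deleted.
3. Otherwise list the descendants $v_1,\dots,v_k$ that are $\min(d,j)$ levels below $v$. Split $B$ into $B_1,\dots,B_k$ around the last items of $v_1,\dots,v_{k-1}$ (Lemma 4). Call Access$(v_i,B_i)$ for all $i$ in parallel, and concatenate the results (Lemma 3 with $\kappa=100$).

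The next lemma shows that the use of Lemma 3 is legitimate.

**Lemma 7 (Height Stability).** If $b\ge1$, the height $h$ of the result of Access$(v,B)$ satisfies
$$j-\log(2b)\le h\le j+2\log_3(b+1).$$

*Proof.* We use induction on $j$. Note that $h=j$ when $b=0$.

In case 1 the result has at most $b+1$ nodes of height $j$, so $h\le j+\log(b+1)$, which gives the upper bound. Let $e=\lfloor\log(2b)\rfloor$. If $e\le j$, there were at least $2^e>b$ nodes of height $j-e$, so the result still has one. If $e>j$, then $h\ge-1\ge j-e$.

In case 3, the induction hypothesis shows that the recursive results differ in height by at most $\log(2b)+2\log_3(b+1)\le100d$. So Lemma 3 applies, with a constant $\lambda$ that does not depend on $b_0$.

Suppose that $b>b_0$ and $j<d$, which includes case 2. Then the lower bound is at most $-1$. The result has at most $3^j+b\le2b$ leaves, so $h\le\log(2b)\le2\log_3(b+1)$.

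Finally suppose that $b>b_0$ and $j\ge d$, so that $2^d\le k\le3^d\le b$. Let $b_i$ be the size of $B_i$. Some $b_i$ is at most $b/2^d$. Its result has height $j-d$ if $b_i=0$, and at least $j-d-\log(2b_i)$ otherwise. Either way $h\ge j-\log(2b)$. Also,
$$3^h\le\lambda\cdot3^{j-d}\sum_i(b_i+1)^2\le2\lambda\cdot3^{j-d}(b+1)^2\le3^j(b+1)^2,$$
provided that $b_0$ is large enough to make $3^d\ge2\lambda$. ⋄

**Theorem 8 (Sorted Access Costs).** A sorted batch of $b$ accesses to distinct items can be performed on a 2-3 tree with $n$ items by an exclusive procedure, within $O\left(b\log\left(\frac nb+1\right)+b\right)$ work and $O(\log b+\log n)$ span.

*Proof.* Each access is sent to the subtree responsible for its item, and concatenation preserves order, so Access is correct. It is exclusive because parallel calls receive disjoint trees.

A call in case 3 with $j\ge d$ takes $O(d)$ span of its own and descends $d$ levels. Such calls contribute $O(\log n)$ span along any chain of recursive calls. The chain ends with at most two other calls, each taking $O(\log b+\log n)$ span of its own.

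For each node $v$ of $T$, let $b_v$ be the number of accesses whose search path visits $v$. Case 2 takes $O(b)$ work in total. Case 3 at $v$ takes $O(3^{7d})\subseteq O(\sqrt{b_v})$ work, including its calls with empty batches. Case 1 with a non-empty batch can be charged $O(1)$ per node on one of its search paths. So the remaining work is $O\left(\sum_v\sqrt{b_v}\right)$.

There are at most $n/2^j$ nodes of height $j$, and their values $b_v$ sum to $b$. By Cauchy–Schwarz they contribute at most $\min\left(b,\sqrt{bn/2^j}\right)$. Summing over $j$ gives the claim. ⋄

**Remark (Sorted-Sets).** For sets of sizes $m\le n$, use the smaller as a batch on the larger. Insertions give the union, and deletions give one difference. Searches followed by filtering give the intersection and the other difference. Each operation is exclusive and takes $O\left(m\log\left(\frac nm+1\right)\right)$ work and $O(\log n)$ span. This answers the first question of [16].

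## 8 Unsorted Batch Access

### 8.1 Local Processes

**Definition 9 (Local Process).** A **local process** is a sequence of bounded-degree graphs $G_0,\dots,G_S$, where $G_0$ is a single vertex and each vertex has a label of $O(1)$ fields. Each vertex of $G_{t+1}$ has a **creator** in $G_t$. For some constant $R\ge1$ we require the following.

1. The vertices created by a vertex, and their labels, can be computed in $O(1)$ steps from its radius-$R$ neighbourhood.
2. Adjacency can be decided in $O(1)$ steps from the two labels.
3. The creators of adjacent vertices are within distance $R$.

**Lemma 10 (Local Process Costs).** A local process can be run within $O\left(\sum_t|G_t|\right)$ work and $O(S+1)$ span, race-free and with bounded contention, using only read, write, fork and join.

*Proof.* Each thread will fill in a **report** before terminating. Its **handle** consists of a reference to it and a pointer to its report, which is allocated by the forking thread. To **consult** a thread is to join it and then read its report.

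A vertex $x$ is represented by threads $x[0],\dots,x[2R]$. The thread $x[0]$ obtains the label of $x$ and the handle of $y[0]$ for every neighbour $y$, as explained below. For $k\ge1$, the thread $x[k]$ consults $y[k-1]$ for every neighbour $y$. Each $x[k]$ reports what it has learned. If $k<2R$, it also forks $x[k+1]$ with a private copy of that knowledge, and reports the new handle. Thus every thread has the handles that it needs.

The thread $x[R]$ knows the radius-$R$ neighbourhood of $x$. It forks $z[0]$ for each vertex $z$ created by $x$, and reports their labels and handles. Hence $x[2R]$ knows the labels and handles of all vertices created within distance $R$ of $x$. The thread $z[0]$ is given its label and the handle of $x[R]$. It consults $x[R],\dots,x[2R]$ in turn, and keeps only the handles of its own neighbours.

Every thread executes $O(1)$ instructions and is consulted $O(1)$ times, and every report is read only after its writer has terminated. For $x\in G_t$, assign the number $(2R+1)t+k$ to $x[k]$. Every dependency between these threads increases the number, so their span is $O(S+1)$.

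The caller detects termination and collects the output by a nested recursion from $G_0$. At a vertex $x$, it consults $x[0],\dots,x[2R]$ and then recurses on the vertices created by $x$. This has the same bounds. ⋄

### 8.2 Parallel Sorting

Place $N=2^h\ge2$ distinct keys at the leaves of a perfect binary tree. For adjacent nodes $v,w$ we define a **sample** $M_t(v,w)$ sent from $v$ to $w$ at time $t$, starting with $M_0(v,w)=\varnothing$.

- $A_t(v)$ is the union of the samples sent to $v$ at time $t$, together with the key of $v$ if it is a leaf.
- $B_t(v,w)=A_t(v)\setminus M_t(w,v)$.
- $M_{t+1}(v,w)$ consists of the keys whose rank in $B_t(v,w)$ is divisible by $\rho$, where ranks start at 1.

Here $\rho=4$, with one exception. If $v$ has height $j$ and $w$ is its parent, then $\rho=2$ for $t=3j+1$ and $\rho=1$ for $t\ge3j+2$.

A sample contains only keys from the sender's side of the edge, so the unions are disjoint. Let $v$ have height $j$ and parent $w$. By induction on $j$, the set of all keys below $v$ equals $B_t(v,w)$ for $t\ge3j$, and equals $M_t(v,w)$ for $t\ge3j+3$. In particular $A_{3h}(\text{root})$ contains every key.

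**Lemma 11 (Sample Density).** Write $|X|_J$ for the number of keys of $X$ in an interval $J$. For every directed edge,
$$|M_{t+1}|_J\le2|M_t|_J+6\qquad\text{and}\qquad|M_t|_J\le|M_{t+1}|_J+6.$$
Consequently $|A_{t\pm1}(v)|_J$, and $|A_t(w)|_J$ for each neighbour $w$ of $v$, are all $O(|A_t(v)|_J+1)$.

*Proof.* We have $M_0=M_1=\varnothing$, so take $t\ge1$. If $M_{t+1}$ uses $\rho<4$, then $M_t$ consists of every key or every second key of $M_{t+1}$, and the inequalities hold.

Otherwise both samples use $\rho=4$. Let $\beta=|B_{t-1}|_J$ and $\beta'=|B_t|_J$. Each $B_t$ is either a fixed key or a union of at most two samples, so by induction $\beta'\le2\beta+12$ and $\beta\le\beta'+12$. Also $|M_t|_J$ is within 1 of $\beta/4$, and $|M_{t+1}|_J$ is within 1 of $\beta'/4$. Both inequalities follow.

Summing over incoming samples gives the claim for $A_{t\pm1}(v)$. For the last claim, $A_t(w)=M_t(v,w)\cup B_t(w,v)$, and
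$$|M_t(v,w)|_J\le|M_{t+1}(v,w)|_J+6\le|A_t(v)|_J+6,$$
$$|B_t(w,v)|_J\le4|M_{t+1}(w,v)|_J+4\le8|A_t(v)|_J+28.\qquad\diamond$$

**Theorem 12 (Sorting Costs).** A batch of $b$ records can be stably sorted within $O(b\log b)$ work and $O(\log b)$ span, under the restrictions of Lemma 10.

*Proof.* Break ties by input position, and pad with dummy keys to the next power of two $N$. To move the records to a perfect binary tree, build two such trees over common leaves $1,\dots,N$. Apply Theorem 8 to one of them to store record $i$ at leaf $i$, and keep the other.

Call a node of height $j$ *active* at time $t$ if $t\le3j+3$. The keys of $A_t(v)$ and $\pm\infty$ divide the line into **gaps** $[x,x')$. For $0\le t\le3h$, form the graph whose vertices are the gaps of the active nodes. Two gaps are adjacent if they belong to equal or adjacent nodes and their closures meet. By Lemma 11 the degree is bounded.

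The label of a gap records $t$, the position and height of $v$, and $x,x'$. For each sample sent to $v$, it also records whether the sample contains $x$, and how many of its keys are at most $x$.

Each gap creates the next-time gaps of its node whose left endpoints it contains, if the node stays active. We check that this is local. Given a key $y$, the gap of a neighbour $w$ containing $y$ determines the rank of $y$ in $B_t(w,v)$ and whether $y$ belongs to it. It therefore determines the same for $M_{t+1}(w,v)$. If $w$ is inactive, then it is a child of $v$ whose sample no longer changes, and the gaps of $v$ already hold this information.

By Lemma 11, each old gap of $v$ meets $O(1)$ new gaps of $v$, and vice versa. So both endpoints and the label of a new gap can be found within distance $O(1)$ of its creator. If two new gaps are adjacent, their closures share a point. Their creators are then within distance $O(1)$ of the old gaps at that point, which are equal or adjacent. Thus Definition 9 is satisfied.

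Next we bound the sizes. Induction on $t$ shows that both samples between a node of height $j$ and its parent have at most $2^{t-2j-3}$ keys. (For the upward sample with $t\ge3j+1$, this follows directly from its having been drawn from $2^j$ keys.) Hence $|A_t(v)|\le2^{t-2j+1}$, and the number of gaps at time $t$ is at most
$$\sum_{j\ge\max(0,\,t/3-1)}\frac N{2^j}\left(1+2^{t-2j+1}\right)=O(N).$$

To start from a single vertex, precede these stages by $h$ stages that copy the input tree one level at a time. To finish, let the gaps of the root create a path of keys labelled by rank. Then $h$ more stages pair up consecutive vertices to build the output tree. All these stages are local and have size $O(N)$. Apply Lemma 10, and filter out the dummy keys. ⋄

### 8.3 Combining Duplicates

Sorting the whole batch is too expensive when its entropy is low. We instead remove duplicates within groups whose sizes grow by repeated squaring, a device familiar from output-sensitive algorithms [7].

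**Definition 13 (Unsorted Access).** Copy the batch into a 2-3 tree $I$. Its *special* heights are 0, the powers of two below its height, and its height itself.

1. **Combining phase.** Recursively compute, for each node $v$ of special height, a sorted 2-3 tree with one record for each distinct item below $v$. A leaf gives its own access. For any other $v$, attach the results from the next lower special height to a copy of the part of $I$ above them, up to $v$. Sort this batch stably (Theorem 12). Compose the effects within each run of equal items by a segmented prefix computation, and filter to keep one record per run, carrying the total effect.
2. **Execution phase.** Perform the batch at the root on $T$ (Theorem 8).
3. **Answering phase.** Retrace the recursion from the root. Each combined record knows the state of its item just before its first access, and passes that state to its run by a segmented broadcast. Each record in the run applies the effects preceding it, and passes the resulting state to the record it was copied from.

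The tree sorted in phase 1 is a batch: a node $e$ levels above attached trees of maximum height $g$ has at least $\max(2^e,2^g)\ge2^{(e+g)/2}$ leaves. Stability ensures that the outcome is that of performing the accesses in input order.

**Theorem 14 (Unsorted Access Costs).** Any batch of $b$ accesses, with $u$ distinct items and total entropy $H$, can be performed on a 2-3 tree with $n$ items within
$$O\left(b+H+u\log\left(\tfrac nu+1\right)\right)\text{ work}\qquad\text{and}\qquad O(\log b+\log n)\text{ span}.$$
The procedure is deterministic and race-free, has bounded contention, and uses only read, write, fork and join.

*Proof.* A node of special height $h$ handles at most $3^h$ records. So it takes $O(h)$ span of its own and $O(h)$ work per record. The special heights sum to $O(\log b)$, which bounds the span of phases 1 and 3.

The records from height 0 cost $O(b)$ work. For a power of two $g$, item $x$ has at most $\min(f_x,b\cdot2^{-g})$ records at height $g$, and each costs $O(g)$ work at the next special height. Let $\ell=\log(b/f_x)$. The terms with $g\le2\ell$ sum to $O(f_x\ell)$. For $g>2\ell$ we have $b\cdot2^{-g}\le f_x\cdot2^{-g/2}$, so those terms sum to $O(f_x)$. Thus phases 1 and 3 take $O(b+H)$ work, and Theorem 8 accounts for phase 2. ⋄

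**Remark (Optimality).** Fix $n$ and the multiplicities, and consider insertions of new items, each access carrying a distinct value. The results and the final tree distinguish at least $\binom{n+u}u\cdot b!/\prod_xf_x!$ order patterns. The logarithm of this number is at least $u\log\left(\frac nu+1\right)+H-O(b)$. Since $\Omega(b)$ work is also necessary, the work bound is optimal. The span is optimal on a pointer machine already for sorted batches [16].

The unsorted access of [16] may reorder the accesses, which helps when many of them miss a small tree. We can retain that advantage too.

**Corollary 15 (Large Batches).** If searches, updates, insertions and deletions may be linearized in any order, the work can be made $O(b\log(n+n'+2))$ with the same span, where $n'$ is the final size of $T$.

*Proof.* For $b\le n$ this follows from Theorem 14. For $b>n$, we first determine which accesses are to absent items. This is trivial if $n=0$. Otherwise cut $I$ at height $\lceil\log n\rceil$, or keep it whole if it is shorter. This gives at most $b/n$ groups, each of size $O(n^2)$. Clone $T$ once per group (Lemma 2), deliver the clones by group index (Theorem 8), and search each group in its clone (Theorem 14). This takes $O(b\log(n+1))$ work.

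Answer and discard the accesses to absent items other than insertions, linearizing them first. The remaining accesses involve at most $n+n'$ items, so Theorem 14 performs them within the claimed bounds. ⋄

## 9 Lower Bound for Nested Parallelism

In this section the algorithm may use arrays and free concurrent reads. It learns about its $b$ distinct input items only by comparing them.

**Theorem 16 (Nested Sorting Lower Bound).** There is a constant $c>0$ such that the following holds for all sufficiently large $b$. If a deterministic race-free nested algorithm sorts every input of size $b$ within $W\ge b$ work and $D$ span, then
$$D\ge c\cdot\log b\cdot\log\frac{\log b}{\log s},\qquad\text{where } s=\frac Wb\log b.$$

### 9.1 Preliminaries and Notation

The execution DAG has a single source, and in-degree and out-degree at most 2. We count each node among its own ancestors. Forks and joins are separate from comparisons. A **block** is the set of nodes strictly between a fork and its matching join. We use three properties.

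- **(N1)** Suppose a second input agrees with all comparison outcomes in an ancestor-closed set of nodes. Then that set also occurs in the second execution. So does every node whose parents all lie in the set, and if it is a comparison, it compares the same items. This holds because the set can be scheduled first.
- **(N2)** Take a path from the source to a node $v$. Every ancestor of $v$ is either on the path or in a block whose join is on the path.
- **(N3)** Each node has an address of at most $D$ symbols from {next, left, right}, where "next" at a fork skips to its join.

Since sorting needs at least $b-1$ comparisons, $D=\Omega(\log b)$. So we may assume that $\log b/\log s\ge2^{18}$, and also that $D\le(\log b)^2\le s^2$. Let $K$ be the largest integer with $4^K\le\log b/(128\log s)$. Then $K\ge\frac14\log(\log b/\log s)$, and it suffices to prove that $D\ge\frac1{32}K\log b$.

Set
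$$\tau=2^{K-1},\quad L=\left\lfloor\frac{\log b}{2\tau}\right\rfloor,\quad q=2^L,\quad\Lambda=s^{2^{K+3}},\quad\varepsilon_i=s^{6-2^{K+3-i}}\quad(0\le i\le K).$$
These satisfy
$$q\ge\Lambda^8,\quad b^{1/4}\le q^\tau\le b^{1/2},\quad\varepsilon_0=s^6/\Lambda,\quad\varepsilon_{i+1}=s^3\sqrt{\varepsilon_i},\quad\varepsilon_K=s^{-2}.$$

The next lemma will control the information leaked by the adversary. Its partition is the density-restoring partition of [12], used as in the presampling method [18, 10]. A decision tree that queries distinct coordinates of a vector makes a **repeat** whenever an answer equals an earlier answer.

**Lemma 17 (Few Repeats).** Let $0<\gamma\le1$ and $k\le\gamma Q/2$. Take at most $e^a$ disjoint subsets of $\{1,\dots,Q\}^b$. After discarding at most $Q^b/b$ vectors in total, we can partition each subset into **parts** $X$ with the following properties.

1. All vectors in $X$ agree on a set $P$ of at most $(a+\ln b)/\gamma$ coordinates.
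2. Any decision tree making at most $k$ queries, all outside $P$, makes more than $3\gamma k$ repeats on at most an $e^{-\gamma k}$ fraction of $X$.

*Proof.* Let $Y$ be what remains of one subset. If $|Y|<Q^be^{-a}/b$, discard it. Otherwise choose a maximal set $P$ such that some assignment to $P$ is shared by at least an $(e^\gamma/Q)^{|P|}$ fraction of $Y$. The empty set qualifies, so $P$ exists. Remove the vectors with that assignment as a part $X$, and repeat. Property 1 follows from
$$Q^{b-|P|}\ge|X|\ge(e^\gamma/Q)^{|P|}\cdot Q^be^{-a}/b.$$

By maximality, any assignment to $j$ further coordinates is shared by at most an $(e^\gamma/Q)^j$ fraction of $X$. So each leaf of the decision tree is at most $e^{\gamma k}$ times as likely under $X$ as under the uniform distribution on all vectors.

Under that uniform distribution, each query is a repeat with conditional probability at most $k/Q$. The number $r$ of repeats therefore has $\mathbf E[e^r]\le(1+2k/Q)^k\le e^{\gamma k}$. Hence $\mathbf E[e^r]\le e^{2\gamma k}$ under $X$, and Markov's inequality gives property 2. ⋄

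### 9.2 The Adversary

Each item has a string, initially empty, and is either **live** or **frozen**. All items start live, and freezing is permanent. In each of $\tau$ rounds we draw an independent uniform digit from $\{1,\dots,q\}$ for every item. A live item appends its digit, and a frozen item appends 0.

The **current order** compares strings lexicographically. Among equal strings, frozen items come first in order of freezing, followed by live items in input order. Items frozen together are frozen in input order. A **tie** is a comparison between two distinct live items with equal strings. Any other comparison keeps its outcome forever and never becomes a tie.

At any moment, consider the execution of the algorithm on the current order. A node is **settled** if none of its ancestors is a tie. By (N1), settled nodes persist and remain settled. An unsettled node whose parents are all settled is **pending**, and it is necessarily a tie. Let $C_t$ be the set of settled nodes at the end of round $t$, and let $C_0=\varnothing$.

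For $0\le i<K$, divide the rounds into consecutive **windows of scale $i$**, each of $2^i$ rounds. Put $Q_i=q^{2^i}$ and $m_i=\sqrt{Q_i}$. For a window $(t_0,t_1]$ of scale $i$, call a join **large** if its block has more than $m_i$ nodes. The **region** of the window consists of the nodes that have no large join outside $C_{t_0}$ among their ancestors.

Each round has three phases.

1. **Drawing phase.** Extend the strings.
2. **Clearing phase.** For each window ending in this round, in increasing order of scale, freeze items so as to settle its region. The procedure is given in Lemma 19, and it may fail.
3. **Thinning phase.** While some block has $p>0$ pending nodes and at least $\Lambda p$ settled nodes, freeze the items compared at those pending nodes.

All choices other than the digits are made by fixed deterministic rules. The adversary stops if a clearing fails.

**Lemma 18 (Thinning Costs).** The thinning phases freeze at most $\varepsilon_0b$ items in total.

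*Proof.* Consider the thinning done up to any moment. The execution at that moment contains every node settled so far. Thinning a block $B$ freezes at most $2|B|/\Lambda$ items. It also settles all pending nodes of $B$, so any later pending node of $B$ is a strict descendant of one of them. Hence $B$ is thinned at most $D$ times. Each node lies in at most $D$ blocks, so the total is at most $2D^2W/\Lambda\le2s^5b/\Lambda\le\varepsilon_0b$. ⋄

**Lemma 19 (Clearing Costs).** There is a clearing procedure with the following properties.

1. Each window fails with probability at most $2/b$.
2. After a successful clearing, the region of the window is settled and never changes.
3. For each $i\le K$, thinning and the clearing of scales below $i$ together freeze at most $\varepsilon_ib$ items.

*Proof.* We define the procedure by induction on the scale. Property 3 for $i=0$ is Lemma 18. Assume it for $i$, take a window $(t_0,t_1]$ of scale $i$, and condition on everything up to the end of round $t_0$. Write
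$$Q=Q_i,\quad m=m_i,\quad C=C_{t_0},\quad\gamma=\sqrt{\varepsilon_i},\quad k=\lfloor\gamma Q/2\rfloor.$$

*The region can be explored with little memory.* Define the **probe** to be the following sequential simulation. It runs the algorithm depth-first, left branch first, taking the outcomes in $C$ as known. It explores both branches of every fork that it reaches. It executes the join only if both branches were completed and the join is either in $C$ or not large. Otherwise it abandons the branch containing that join. Thus the probe visits exactly the region.

By (N2), each node of the region has at most $D(m+1)$ ancestors outside $C$. To continue from a given point, the probe only needs to remember:

- its current node;
- the last node of each completed left branch of an enclosing block;
- the ancestors outside $C$ of these at most $D+1$ nodes, with their outcomes.

By (N3), this state takes $O(D^3m)\subseteq O(s^6m)$ bits. On the other hand, since $m\ge\Lambda^4$,
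$$\gamma k\ge\varepsilon_0Q/4\ge s^6m\Lambda^3/4.$$
So for large $b$ there are at most $e^{\gamma k}/b$ states.

*Removing the leak.* View the digits drawn in this window as a uniform vector $\omega\in\{1,\dots,Q\}^b$. When this clearing begins, define the **hint** to be the ordered list of items frozen since the end of round $t_0$, with their strings. It is a function of $\omega$, defined whenever no failure has occurred.

Only thinning and lower scales contribute to the hint, so it lists at most $\varepsilon_ib$ items. There are at most $(q+1)^\tau\le b$ possible strings. Hence there are at most $e^a$ hints, where $a=3\varepsilon_ib\ln b$.

Apply Lemma 17 to the sets of vectors that give each hint. If $\omega$ is discarded, fail. Otherwise $\omega$ lies in a part $X$, and we freeze the live items in its set $P$. Since $\varepsilon_ib\ge1$,
$$|P|\le4\gamma b\ln b\le4\gamma sb.$$
Now the frozen items, their strings and their freezing order are the same throughout $X$. So any comparison in the current order can be answered by querying $\omega$ at the live items involved.

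*The probe meets few tied items.* We cut its run into pieces, as in the time-space tradeoff of Borodin and Cook [6]. From each state of the probe, the next $\lfloor k/2\rfloor$ comparisons define a decision tree with at most $k$ queries, all outside $P$. (It stops early if the probe ends or the answers cannot arise.) Fail if any of these trees makes more than $3\gamma k$ repeats on $\omega$. By Lemma 17 and the bound on the number of states, this has probability at most $1/b$. That proves property 1.

Otherwise, the actual run of the probe consists of at most $4W/k$ such pieces, since $k\le Q\le W$. Tied items have equal coordinates in $\omega$, so the ties in one piece involve at most $6\gamma k$ items. Thus all its ties involve at most $24\gamma W\le24\gamma sb$ items.

Freeze all these items. Since they are frozen in input order, every comparison made by the probe keeps its outcome, and none is a tie any more. That proves property 2.

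There are at most $\tau\le s$ windows of scale $i$, and each freezes at most $28\gamma sb$ items. Since $\varepsilon_i+28\gamma s^2\le s^3\gamma=\varepsilon_{i+1}$ for large $b$, property 3 holds for $i+1$. ⋄

### 9.3 A Long Path

*Proof of Theorem 16.* There are fewer than $2\tau$ windows, and $4\tau/b<1$. So we can fix digits for which no clearing fails. We work in the execution on the final current order.

At most $\varepsilon_Kb\le b/2$ items are frozen, and the live items have at most $q^\tau\le\sqrt b$ different strings. So two live items have equal strings. If the execution had no tie, exchanging those two items in the order would change no outcome, contradicting correctness. Hence there is a pending node $v_\tau$.

We construct a path backwards. Suppose that $v_t$ is outside $C_t$ and has all its parents in $C_t$. Let $F_t$ be the set of its ancestors in $C_t\setminus C_{t-1}$. Take a longest path in $F_t\cup\{v_t\}$ ending at $v_t$. Let $v_{t-1}$ be its first node and $\ell_t$ its number of edges. Then $v_{t-1}$ is outside $C_{t-1}$ and has all its parents in $C_{t-1}$. Since in-degrees are at most 2,
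$$|F_t|<2^{\ell_t+1}.$$
These paths concatenate to a path $\Pi$ from the source $v_0$ to $v_\tau$, so $D\ge\sum_t\ell_t$.

We claim that **every window $(t_0,t_1]$ of scale $i$ contains a round $t$ with $\ell_t\ge2^iL/4$.**

The node $v_{t_1}$ is pending at the end of round $t_1$. So it is a comparison, and it is outside the region by Lemma 19. It therefore has a large join outside $C_{t_0}$ as a strict ancestor. By (N2), that join is either on $\Pi$ before $v_{t_1}$, or inside a block whose join is. In the second case the enclosing join is also large and outside $C_{t_0}$.

So $\Pi$ contains a large join that lies in $C_t\setminus C_{t-1}$ for some round $t$ of the window. Let $B$ be its block. The join precedes $v_t$ on $\Pi$, so $B\setminus C_{t-1}\subseteq F_t$. There are two cases.

- At most half of $B$ lies in $C_{t-1}$. Then $|F_t|\ge m_i/2$.
- More than half of $B$ lies in $C_{t-1}$. At the end of round $t-1$ its fork was settled and its join was not, so $B$ had a pending node. Since thinning had finished, it had more than $m_i/(2\Lambda)$ pending nodes. All of them are in $F_t$.

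In both cases, using $L\ge8\log\Lambda$,
$$\ell_t\ge\log\frac{m_i}{4\Lambda}=\frac{2^iL}2-\log\Lambda-2\ge\frac{2^iL}4,$$
which proves the claim.

Let each window of scale $i$ charge $2^iL/8$ to one such round. A round $t$ is charged at most once per scale, and its largest charge is at most $\ell_t/2$. So its charges sum to at most $\ell_t$. Therefore
$$D\ge\sum_{i=0}^{K-1}\frac\tau{2^i}\cdot\frac{2^iL}8=\frac{K\tau L}8\ge\frac{K\log b}{32}.\qquad\diamond$$

**Remark (Tightness).** Cole and Ramachandran [9] sort deterministically with nested fork-join, arrays and concurrent reads, within $O(b\log b)$ work and $O(\log b\cdot\log\log b)$ span. By Theorem 16, no deterministic race-free nested algorithm has asymptotically smaller span, even with $b\cdot2^{(\log b)^{1-\delta}}$ work for any fixed $\delta>0$. Theorem 12 shows that the bound fails as soon as joins need not be nested.

## 10 Conclusions

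A 2-3 tree on the QRMW pointer machine can perform arbitrary batches with optimal work and span, with no atomic operations beyond whatever the runtime system uses to implement join. Sorted batches need only nested parallelism and exclusive memory access. Unsorted batches need more, and sorting separates nested from general fork-join by a factor of $\Theta(\log\log b)$ in span.

We have not optimized the constants, which are very large in Sections 6 and 7, and we have not treated the reverse-indexing operation of [16], which the working-set map in [15] relies on. Two questions remain. Does Theorem 16 extend to deterministic nested programs whose reads and writes may race? And can it be matched by an exclusive sorting algorithm on a pointer machine?
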